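\documentclass[a4paper, reqno, 10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\newcommand{\loc}{\textnormal{loc}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for the parabolic obstacle problem]{A short proof of existence and continuity\\ for the parabolic obstacle problem\\ with Orlicz growth}
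\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindfors proved that the obstacle problem for parabolic equations with Orlicz growth is uniquely solvable for every bounded obstacle, and that a continuous obstacle gives a continuous solution. We give a short, self-contained proof of both statements, valid for every lower growth exponent greater than one. It uses no Sobolev inequality, no De Giorgi or Moser iteration, no gradient bound and no parabolic existence theorem. The main tool is an elementary lemma on minima of translates of a function.
\end{abstract}

\keywords{Obstacle problem; Orlicz growth; Weak supersolutions; Lower semicontinuity}

\maketitle

\section{Introduction}

In this paper we give a short proof of the main result of Lindfors~\cite{L} on the obstacle problem for
\begin{equation}\label{eq}
\partial_tu-\divergence\A(Du)=0 .
\end{equation}
The vector field $\A(\xi)$ behaves like $g(|\xi|)\xi/|\xi|$, where
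\begin{equation}\label{orlicz}
g_0-1\leq\frac{sg'(s)}{g(s)}\leq g_1-1,\qquad s>0 .
\end{equation}
The result says that above every bounded obstacle there is a least $\essliminf$-regularized weak supersolution, and that this function is continuous when the obstacle is. As in~\cite{L}, the spatial domain is an arbitrary bounded domain. We require only $1<g_0\leq g_1<\infty$, whereas $g_0>2n/(n+2)$ is assumed in~\cite{L}.

For equations of $p$-Laplace type, continuous obstacles were treated by Korte, Kuusi and Siljander~\cite{KKS} and irregular ones by Lindqvist and Parviainen~\cite{LP}. The proof in~\cite{L} follows these papers and has two substantial parts. The first is the lower semicontinuity of supersolutions. Following Kuusi~\cite{Kuusi}, it is deduced from a supremum estimate, which requires a parabolic Orlicz--Sobolev inequality, a De Giorgi iteration in intrinsic cylinders, and a separate analysis of degenerate, singular and intermediate growth. Liao~\cite{Liao} later found a shorter general route to lower semicontinuity, which still starts from a De Giorgi type lemma. The second part is continuity. It is obtained by the Schwarz alternating method from the existence theorem and the interior gradient bound of Baroni and Lindfors~\cite{BL}. Such gradient bounds have recently been simplified and extended by Antonini~\cite{Antonini}.

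We replace both parts by arguments based on the translation invariance of~\eqref{eq}. The minimum of finitely many translates of a bounded supersolution is a supersolution with the same bound. It therefore satisfies an energy estimate that does not depend on the number of translates. Adding the translations one dyadic scale at a time and summing a geometric series, we find that a supersolution is close in $L^1$ to its own essential infimum over small cubes. This gives lower semicontinuity. Applied to a logarithm, the same lemma shows that stationary solutions with a bounded right-hand side are continuous. For a continuous obstacle, comparison with time translates shows that the solution is continuous in $t$, uniformly in $x$. On a short time interval it is then uniformly close to the solution of a single stationary equation, and so it is continuous.

Apart from basic facts on Sobolev and Orlicz spaces, the proof quotes only the Browder--Minty theorem. It depends on $\A$ being independent of $(x,t)$, as it is in the obstacle theorems of~\cite{L}. The local boundedness theorem of~\cite{L} is not needed, and we do not reprove it.

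Several ingredients are well known. The convergence theorem in Section~\ref{useful} is proved by the truncation argument of~\cite{BM,LM,KKP}, which is also used in~\cite{L}. Infima of translates of supersolutions are familiar as infimal convolutions, see~\cite{LM}. Dyadic chaining goes back to Kolmogorov, the passage from space to time translations to Kruzhkov~\cite{Kruzhkov}, and the logarithmic estimate to Moser~\cite{Moser}. Continuity for stationary equations with Orlicz growth is due to Lieberman~\cite{Lieberman}. Time translates are used for the $p$-parabolic obstacle problem in~\cite{ALS}. What we believe to be new is the use of Lemma~\ref{chaining} in place of the iteration methods, and the reduction to a stationary equation in Theorem~\ref{continuity}.

Section~\ref{preliminaries} fixes the assumptions. In Section~\ref{useful} we derive the basic properties of supersolutions from one inequality. Section~\ref{qualitative} contains the lemma on translates and its two applications. In Section~\ref{obstacle} we prove existence and uniqueness (Theorem~\ref{existence}) and continuity (Theorem~\ref{continuity}).

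\section{Preliminaries}\label{preliminaries}

Throughout, $\Omega\subset\R^n$ is a bounded domain, $n\geq2$, and $\Omega_T=\Omega\times(0,T)$. The function $g$ is positive and $C^1$ on $(0,\infty)$, vanishes at $0$, and satisfies~\eqref{orlicz} with $1<g_0\leq g_1<\infty$. The vector field $\A:\R^n\to\R^n$ is continuous and is $C^1$ away from the origin, where
\begin{equation}\label{assumptions}
D\A(\xi)\zeta\cdot\zeta\geq\nu\frac{g(|\xi|)}{|\xi|}|\zeta|^2,\qquad |D\A(\xi)|\leq L\frac{g(|\xi|)}{|\xi|}
\end{equation}
for all $\zeta\in\R^n$, with constants $\nu,L>0$. Subtracting a constant vector, we assume $\A(0)=0$. Integrating~\eqref{assumptions} along segments and adjusting $\nu$ and $L$, we get
\begin{equation}\label{structure}
\begin{gathered}
\A(\xi)\cdot\xi\geq\nu|\xi|g(|\xi|),\qquad|\A(\xi)|\leq Lg(|\xi|),\\
\E(\xi,\zeta):=\big(\A(\xi)-\A(\zeta)\big)\cdot(\xi-\zeta)>0\quad\text{for }\xi\neq\zeta.
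\end{gathered}
\end{equation}

\subsection{Notation}
We write $K_r=(-r,r)^d$ and denote the standard basis of $\R^d$ by $e_1,\dots,e_d$. The dimension $d$ will be $n$ or $n+1$. The symbol $Du$ stands for the spatial gradient, and $c$ for a positive constant that may change from line to line. Integrals are taken with respect to Lebesgue measure.

\subsection{Properties of $g$}
By~\eqref{orlicz}, $s^{1-g_0}g(s)$ is nondecreasing and $s^{1-g_1}g(s)$ is nonincreasing. In particular $g$ increases to infinity, and $G(s):=\int_0^sg$ satisfies $G(s)\leq sg(s)\leq g_1G(s)$. We use Young's inequality in the form
\begin{equation}\label{young}
\varphi^{g_1-1}g(a)\,b\leq\kappa\,\varphi^{g_1}ag(a)+\kappa^{1-g_1}bg(b)
\end{equation}
for $a,b\geq0$, $\varphi\in[0,1]$ and $\kappa\in(0,1]$. This is clear if $b\leq\kappa\varphi a$. Otherwise it follows from $(\kappa\varphi)^{g_1-1}g(a)\leq g(\kappa\varphi a)\leq g(b)$.

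\subsection{Orlicz spaces}
The following facts are standard, see~\cite[Chapter~8]{Adams}. Both $G$ and its Young conjugate $\widetilde G$ are doubling. Hence the Orlicz space $L^G$, with the Luxemburg norm, is separable and reflexive with dual $L^{\widetilde G}$, and mollifications converge in norm in both spaces. We have $\int G(|f|)\geq\|f\|_{L^G}^{g_0}$ when $\|f\|_{L^G}\geq1$. Since $\widetilde G(g(s))\leq sg(s)$, composition with $\A$ maps bounded sets of $L^G$ to bounded sets of $L^{\widetilde G}$. We write $W^{1,G}$ for the space of functions $v(x)$, and $V^G$ for the space of functions $v(x,t)$, such that $v$ and $Dv$ belong to $L^G$.

The Browder--Minty theorem~\cite[Chapter~2, Theorem~2.1]{Lions} reads as follows. Let $X$ be a separable reflexive Banach space, and let $\mathcal T:X\to X'$ be bounded, hemicontinuous and monotone, with $\langle\mathcal Tw,w\rangle/\|w\|\to\infty$ as $\|w\|\to\infty$. Then $\mathcal T$ is surjective.

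\section{Useful results for supersolutions}\label{useful}

In this section $Q\subset\R^{n+1}$ is an open set.

\begin{Definition}
A function $v\in V^G_\loc(Q)$ that lies locally in $L^\infty_tL^2_x$ is a \emph{(weak) supersolution} in $Q$ if $\partial_tv\geq\divergence\A(Dv)$ in the sense of distributions.
\end{Definition}

This is a local property. It is preserved by translations in $(x,t)$ and by adding a smooth nondecreasing function of $t$. The following chain rule justifies all our test functions in the parabolic equation.

\begin{Lemma}\label{chainrule}
Let $v_1,v_2\in V^G_\loc(Q)$ satisfy $\partial_tv_i\geq\divergence J_i+f_i$ in the sense of distributions, where $J_i\in L^{\widetilde G}_\loc$ and $f_i\in L^1_\loc$. Let $\Phi\in C^2(\R^2)$ be nondecreasing in each variable, with bounded first and second derivatives. Then for every nonnegative $\varphi\in C^1_c(Q)$
\[
\int_Q\Phi(v_1,v_2)\,\partial_t\varphi\leq\sum_{i=1}^2\int_Q\big(J_i\cdot D\eta_i-f_i\eta_i\big),\qquad\text{where }\eta_i:=\partial_i\Phi(v_1,v_2)\,\varphi .
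\]
\end{Lemma}

\begin{proof}
If $v_i,J_i,f_i$ are smooth, multiply the two inequalities by $\eta_i\geq0$, add, and integrate by parts. In general, apply this to the mollifications of $v_i,J_i,f_i$ in $(x,t)$, which satisfy the same linear inequalities. The products of the mollifications of $J_i$ and $Dv_j$ converge in $L^1_\loc$ by H\"older's inequality. The factors containing derivatives of $\Phi$ are bounded and converge almost everywhere. Hence every term passes to the limit.
\end{proof}

Let $\theta(s)=e^{-1/s}$ for $s>0$ and $\theta(s)=0$ for $s\leq0$. For $\delta>0$ set
\[
\theta_\delta(s)=\theta(s/\delta),\qquad\Phi_\delta(a,b)=a-\int_0^{a-b}\theta_\delta(s)\,ds .
\]
Then $\Phi_\delta(a,b)$ lies between $a$ and $b$ and tends to $\min\{a,b\}$ as $\delta\to0$.

\begin{Lemma}\label{basic}
If $v$ and $w$ are supersolutions in $Q$, then so is $\min\{v,w\}$. If in addition $|v|,|w|\leq M$, then for every compact $E\subset Q$ and $0<\delta\leq M$
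\begin{equation}\label{energy}
\int_EG(|Dv|)\leq c,\qquad\int_{E\cap\{|v-w|\leq\delta\}}\E(Dv,Dw)\leq c\,\delta,
\end{equation}
where $c$ depends only on $E,Q,M,g,\nu,L$.
\end{Lemma}

\begin{proof}
With $\theta_\delta$ evaluated at $v-w$, Lemma~\ref{chainrule} gives
\begin{equation}\label{kato}
\int_Q\Phi_\delta(v,w)\,\partial_t\varphi\leq\int_Q\A(Dv)\cdot D\big((1-\theta_\delta)\varphi\big)+\int_Q\A(Dw)\cdot D(\theta_\delta\varphi),
\end{equation}
that is,
\[
\int_Q\theta_\delta'\,\E(Dv,Dw)\,\varphi\leq-\int_Q\Phi_\delta(v,w)\,\partial_t\varphi+\int_Q\big((1-\theta_\delta)\A(Dv)+\theta_\delta\A(Dw)\big)\cdot D\varphi .
\]
The left-hand side is nonnegative, and $\theta_\delta\to\chi_{\{v>w\}}$ as $\delta\to0$. By dominated convergence, $\min\{v,w\}$ is a supersolution. Note for later use that this conclusion follows from~\eqref{kato} alone.

Now replace $v$ by $v+2\delta$ and $\varphi$ by $\varphi^{g_1}$, where $0\leq\varphi\leq1$ and $\varphi=1$ on $E$. Since $\theta_\delta'\geq1/(c\delta)$ on $[\delta,3\delta]$, we get
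\[
\int_{\{|v-w|\leq\delta\}}\E(Dv,Dw)\,\varphi^{g_1}\leq c\,\delta\int_Q\Big(|\partial_t\varphi|+\big(g(|Dv|)+g(|Dw|)\big)\varphi^{g_1-1}|D\varphi|\Big).
\]
Taking $w=0$ and $\delta=M$, and using~\eqref{structure} and~\eqref{young} with a small $\kappa$, we find
\begin{equation}\label{caccioppoli}
\int_QG(|Dv|)\,\varphi^{g_1}\leq c\int_Q\big(|\partial_t\varphi|+G(|D\varphi|)\big).
\end{equation}
This is the first bound in~\eqref{energy}. Applied to $v$ and $w$ on the support of $\varphi$, it turns the preceding inequality into the second bound.
\end{proof}

\begin{Remark}
In~\cite{L} compactly contained cylinders are allowed to reach the time $T$. For bounded supersolutions this makes no difference, because the right-hand side of~\eqref{caccioppoli} stays bounded as the time cutoff approaches $T$.
\end{Remark}

\subsection{Convergence of supersolutions}

\begin{Theorem}\label{limit}
Let $u_i$ be supersolutions in $Q$ with $|u_i|\leq M$, and suppose that $u_i\to u$ almost everywhere. Then $u$ is a supersolution in $Q$.
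\end{Theorem}

\begin{proof}
Fix a compact $E\subset Q$ and $0<\eps<R$. Let $m>0$ be the minimum of $\E(\xi,\zeta)$ over $|\xi|,|\zeta|\leq R$ with $|\xi-\zeta|\geq\eps$. By~\eqref{energy},
\[
\big|E\cap\{|Du_i-Du_j|\geq\eps\}\big|\leq\frac c{G(R)}+\frac{c\,\delta}m+\big|E\cap\{|u_i-u_j|>\delta\}\big| .
\]
Let $i,j\to\infty$, then $\delta\to0$, and then $R\to\infty$. It follows that $Du_i$ converges in measure on $E$. Since $|\xi|+|\A(\xi)|=o(G(|\xi|))$ at infinity, $Du_i$ and $\A(Du_i)$ are uniformly integrable on $E$ by~\eqref{energy}. Vitali's theorem gives $Du_i\to Du$ and $\A(Du_i)\to\A(Du)$ in $L^1_\loc$, so the differential inequality passes to the limit. Finally $Du\in L^G_\loc$ by Fatou's lemma.
\end{proof}

\section{Qualitative properties of solutions}\label{qualitative}

For a function $f$ and a nonempty finite set $F\subset\R^d$ we write
\[
f_F(z):=\min_{h\in F}f(z+h).
\]
The next lemma is the main tool of the paper. It involves no equation.

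\begin{Lemma}\label{chaining}
Let $E\subset\R^d$ be bounded and measurable, let $r,\alpha>0$, and let $f$ be bounded and measurable in $E+K_{2r}$. Suppose that
\begin{equation}\label{modulus}
\int_E|f_F(z+se_i)-f_F(z)|\,dz\leq N|s|^\alpha
\end{equation}
for all nonempty finite $F\subset K_r$, all $|s|<r$ and $i=1,\dots,d$. Then
\[
\int_E\Big(f(z)-\essinf_{z+K_r}f\Big)\,dz\leq\frac{2d}{2^\alpha-1}\,Nr^\alpha .
\]
\end{Lemma}

\begin{proof}
Extend $f$ by zero. List the vectors $\pm2^{-k}re_i$, where $k\geq1$ and $1\leq i\leq d$, as $h_1,h_2,\dots$. Put $F_0=\{0\}$ and $F_j=F_{j-1}\cup(F_{j-1}+h_j)$. By binary expansion, $\bigcup_jF_j$ is a dense subset of $K_r$. The functions $f_j:=f_{F_j}$ satisfy
\[
f_0=f,\qquad f_j=\min\{f_{j-1},f_{j-1}(\cdot+h_j)\}.
\]
They decrease to a limit $f_\infty$, and~\eqref{modulus} gives
\[
\int_E(f-f_\infty)=\sum_{j}\int_E(f_{j-1}-f_j)\leq N\sum_j|h_j|^\alpha=\frac{2d}{2^\alpha-1}\,Nr^\alpha .
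\]
It remains to show that $f_\infty(z)\leq\essinf_{z+K_r}f$ for almost every $z$. We have $f_\infty\leq f(\cdot+h)$ for a dense set of $h\in K_r$. The mollifications of $f_\infty$ and $f$ satisfy the same inequality, and by continuity they satisfy it for all $h\in K_r$. Hence $f_\infty(z)\leq f(y)$ whenever $z$ is a Lebesgue point of $f_\infty$ and $y\in z+K_r$ is a Lebesgue point of $f$.
\end{proof}

If $v$ is essentially bounded from below in $\Omega_T$, its \emph{$\essliminf$-regularization} is
\[
\hat v(z):=\lim_{r\to0}\,\essinf_{z+K_r}v,\qquad z\in\Omega_T,
\]
and $v$ is \emph{regularized} if $v=\hat v$ everywhere. Centered parabolic cylinders in place of cubes give the same limit. The function $\hat v$ is lower semicontinuous, and $\hat v\leq v$ at the Lebesgue points of $v$. If $v\leq w$ almost everywhere, then $\hat v\leq\hat w$ everywhere. In particular, an almost everywhere inequality between regularized functions holds everywhere.

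\begin{Theorem}\label{lsc}
Every bounded supersolution $v$ in $\Omega_T$ satisfies $v=\hat v$ almost everywhere.
\end{Theorem}

\begin{proof}
Let $E\subset\Omega_T$ be compact, and choose $\rho\in(0,1)$ with $E+K_{4\rho}\subset\Omega_T$. Let $F\subset K_\rho$ be finite. By Lemma~\ref{basic}, $w:=v_F$ is a supersolution in $E+K_{3\rho}$, and it has the same bound as $v$. Thus $\mu:=\partial_tw-\divergence\A(Dw)$ is a nonnegative measure. By~\eqref{energy}, and by testing $\mu$ with a cutoff function,
\[
\int_{E+K_{2\rho}}\big(|Dw|+|\A(Dw)|\big)+\mu(E+K_{2\rho})\leq c
\]
with $c$ independent of $F$. For the spatial directions, the integral in~\eqref{modulus} is therefore at most $c|s|$ when $|s|<\rho$.

For the time direction, let a superscript $\delta$ denote mollification in $x$ at a scale $\delta<\rho$. In $E+K_\rho$ we have $\|w-w^\delta\|_{L^1}\leq c\delta$, and the measure $\partial_tw^\delta=\divergence\big(\A(Dw)^\delta\big)+\mu^\delta$ has total variation at most $c/\delta$. For $0<|s|<\rho^2$ and $\delta=|s|^{1/2}$ we obtain
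\[
\int_E|w(x,t+s)-w(x,t)|\,dx\,dt\leq c\Big(\delta+\frac{|s|}\delta\Big)\leq c|s|^{1/2}.
\]
Lemma~\ref{chaining} with $\alpha=1/2$ now gives $\int_E(v-\hat v)\leq c\,r^{1/2}$ for all $r<\rho^2$. Since $\hat v\leq v$ almost everywhere, the claim follows as $r\to0$.
\end{proof}

The second application concerns the stationary equation. It is needed only for continuous obstacles.

\begin{Proposition}\label{elliptic}
Let $B\subset\R^n$ be a ball, and let $H\in W^{1,G}(B)\cap L^\infty(B)$ satisfy $-\Lambda\leq\divergence\A(DH)\leq\Lambda$ in the sense of distributions, for a constant $\Lambda$. Then for every $x_0\in B$
\[
\omega(r):=\essosc_{x_0+K_r}H\to0\qquad\text{as }r\to0 .
\]
\end{Proposition}

\begin{proof}
Assume $x_0=0$, and let $r\leq1$ satisfy $K_{4r}\subset B$. Set
\[
v=H-\essinf_{K_{4r}}H+r,\qquad\tilde v=\esssup_{K_{4r}}H-H+r .
\]
Let $w=v_F$, where $F\subset K_r$ is finite. The constants below do not depend on $r$ or $F$. Since $v(x)+\Lambda t$ is a supersolution, so is $w(x)+\Lambda t$ by Lemma~\ref{basic}. Thus $\divergence\A(Dw)\leq\Lambda$ in $K_{3r}$.

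Write $a=|Dw|$ and $b=w/r\geq1$. Take $\varphi\in C^\infty_c(K_{3r})$ with $0\leq\varphi\leq1$, $\varphi=1$ in $K_{2r}$ and $|D\varphi|\leq c/r$, and test with $r\varphi^{g_1}/g(b)$. By~\eqref{orlicz} and~\eqref{structure},
\[
\nu(g_0-1)\int_{K_{3r}}\varphi^{g_1}\frac{ag(a)}{bg(b)}\leq c\int_{K_{3r}}\frac{\varphi^{g_1-1}g(a)\,b}{bg(b)}+\frac{\Lambda r|K_{3r}|}{g(1)} .
\]
By~\eqref{young} with a small $\kappa$, the left-hand side is at most $cr^n$. Since
\[
r|D\log w|=\frac ab\leq1+\frac{ag(a)}{bg(b)},
\]
we get $\int_{K_{2r}}|D\log w|\leq cr^{n-1}$. Hence $f=\log v$ satisfies~\eqref{modulus} with $E=K_{r/2}$, $\alpha=1$ and $N=cr^{n-1}$. For $x\in K_{r/2}$ the cube $x+K_r$ contains $K_{r/2}$, so Lemma~\ref{chaining} yields
\[
\int_{K_{r/2}}\Big(\log v-\log\essinf_{K_{r/2}}v\Big)\leq c\,|K_{r/2}| .
\]
By Chebyshev's inequality, $v\leq c\essinf_{K_{r/2}}v$ on at least two thirds of $K_{r/2}$. The same holds for $\tilde v$, because $-\A(-\xi)$ also satisfies~\eqref{assumptions}. Adding the two inequalities at a point where both hold, we find
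\[
\omega(4r)+2r\leq c\,\big(\omega(4r)-\omega(r/2)+2r\big).
\]
The right-hand side tends to zero with $r$, since $\omega$ is monotone and bounded.
\end{proof}

\section{Obstacle problem}\label{obstacle}

\begin{Definition}
A \emph{solution to the obstacle problem} with obstacle $\psi$ is a regularized supersolution $u$ in $\Omega_T$ such that $u\geq\psi$ almost everywhere, and such that $u\leq v$ in $\Omega_T$ for every regularized supersolution $v$ with $v\geq\psi$ almost everywhere.
\end{Definition}

\begin{Theorem}\label{existence}
For every $\psi\in L^\infty(\Omega_T)$ the obstacle problem has a unique solution $u$. It satisfies $|u|\leq\|\psi\|_{L^\infty(\Omega_T)}$ and
\begin{equation}\label{minimal}
u\leq v\ \text{a.e.}\quad\text{for every supersolution $v$ in $\Omega_T$ with $v\geq\psi$ a.e.}
\end{equation}
\end{Theorem}

\begin{proof}
Let $M=\|\psi\|_{L^\infty(\Omega_T)}$, and let $\mathcal S$ be the set of supersolutions $v$ with $\psi\leq v\leq M$ almost everywhere. It contains the constant $M$, and it is closed under minima by Lemma~\ref{basic}. Hence $\int_{\Omega_T}v$ has a nonincreasing minimizing sequence in $\mathcal S$. By Theorem~\ref{limit} its limit $u$ belongs to $\mathcal S$, and $u$ minimizes the integral. If $v\geq\psi$ is any supersolution, then $\min\{u,v\}\in\mathcal S$, which forces $\min\{u,v\}=u$ almost everywhere. This is~\eqref{minimal}.

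By Theorem~\ref{lsc} we may replace $u$ by $\hat u$, and then $u$ is regularized. For regularized $v$ the inequality in~\eqref{minimal} now holds everywhere, so $u$ is a solution. Two solutions lie below each other and therefore coincide.
\end{proof}

From now on $\psi$ is bounded and continuous on the parabolic closure $\overline\Omega\times[0,T)$, as in~\cite{L}. We let $M=\sup|\psi|$ and denote the solution by $u$. Continuous functions are regularized, so $\psi\leq u\leq M$ everywhere in $\Omega_T$. We first prove continuity in time.

\begin{Lemma}\label{time}
For every $\eps>0$ and $T'\in(0,T)$ there is $\delta>0$ such that $|u(x,t)-u(x,s)|\leq3\eps$ whenever $x\in\Omega$, $s,t\in(0,T')$ and $|t-s|<\delta$.
\end{Lemma}

\begin{proof}
Let $p=g_0/(g_0-1)$. Since $\psi$ is bounded, and uniformly continuous near $t=0$, there is $N>0$ such that
\[
\psi(x,t)\leq\psi(y,0)+\eps+N|x-y|^p+Nt\qquad\text{for }x,y\in\Omega,\ 0<t<T .
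\]
The field $x\mapsto\A\big(D(N|x-y|^p)\big)$ is continuous. By~\eqref{assumptions}, for $0<|x-y|\leq\diam\Omega$ its derivative is bounded by $c\,g(|x-y|^{p-1})/|x-y|\leq c$, because $(p-1)(g_0-1)=1$. Thus the right-hand side above becomes a supersolution when $Nt$ is replaced by $N't$, with a large $N'\geq N$ independent of $y$. Applying~\eqref{minimal} and taking $x=y$, we get
\begin{equation}\label{initial}
u(y,t)\leq\psi(y,0)+\eps+N't\qquad\text{in }\Omega_T .
\end{equation}

Fix $T''\in(T',T)$ and a smooth nondecreasing function $\gamma$ with $\gamma(t)=0$ for $t\leq T'$ and $\gamma(t)=2M$ for $t\geq T''$. Choose $\delta<\min\{T'/3,\,T-T''\}$ so small that $2N'\delta\leq\eps$, and that $|\psi(x,t)-\psi(x,s)|\leq\eps$ for all $x\in\Omega$ and $s,t\leq T''+\delta$ with $|t-s|\leq3\delta$. For $|h|<\delta$ the function
\[
v(x,t):=u(x,t+h)+3\eps+\gamma(t)
\]
is a regularized supersolution above $\psi$ in the part of $\Omega_T$ where $0<t+h<T$. This part contains $\Omega\times[\delta,T-\delta]$. For $t>T''$ we have $v\geq M\geq u$. For $t<2\delta$ we have $v\geq\psi(x,0)+2\eps\geq u$ by~\eqref{initial}. Therefore $\min\{u,v\}$, extended by $u$, is a supersolution in $\Omega_T$ above $\psi$. By~\eqref{minimal}, $u\leq v$. Since $h$ may have either sign, the lemma follows.
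\end{proof}

We shall compare $u$ with the solution of a stationary problem. Given a ball $B$ whose concentric double $2B$ is compactly contained in $\Omega$, let
\[
X=\{w\in W^{1,G}(\R^n):w=0\text{ a.e. outside }B\}.
\]
By Poincar\'e's inequality, $X$ is a separable reflexive Banach space with the norm $\|Dw\|_{L^G}$.

\begin{Lemma}\label{stationary}
Let $U\in W^{1,G}_\loc(\Omega)$ be bounded. Let $\sigma:\R\to\R$ be bounded, continuous and nondecreasing, with $\sigma(0)=0$. Then there is $H\in U+X$ such that
\begin{equation}\label{resolvent}
\int_B\A(DH)\cdot D\eta=\int_B\sigma(U-H)\,\eta\qquad\text{for all }\eta\in X,
\end{equation}
and $\inf_{2B}U\leq H\leq\sup_{2B}U$ almost everywhere in $2B$.
\end{Lemma}

\begin{proof}
The operator $\langle\mathcal Tw,\eta\rangle=\int_B\big(\A(DU+Dw)\cdot D\eta-\sigma(-w)\eta\big)$ on $X$ is bounded and monotone, and it is hemicontinuous by dominated convergence. With $H=U+w$, it follows from~\eqref{structure} and~\eqref{young} that
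\[
\langle\mathcal Tw,w\rangle\geq\int_B\A(DH)\cdot(DH-DU)\geq\frac\nu2\int_BG(|DH|)-c\geq\frac1c\int_BG(|Dw|)-c,
\]
with $c$ independent of $w$. The Browder--Minty theorem gives $w$ with $\mathcal Tw=0$, which is~\eqref{resolvent}. For $k=\sup_{2B}U$ the function $\eta=(H-k)_+\chi_{2B}$ belongs to $X$, and~\eqref{resolvent} gives $\int_B\A(D\eta)\cdot D\eta\leq0$. Thus $\eta=0$. The lower bound is proved in the same way.
\end{proof}

\begin{Theorem}\label{continuity}
If $\psi$ is bounded and continuous on $\overline\Omega\times[0,T)$, then the solution $u$ to the obstacle problem is continuous in $\Omega_T$.
\end{Theorem}

\begin{proof}
Fix $(x_0,t_0)\in\Omega_T$ and $\eps>0$. By Lemma~\ref{time} there are a ball $B$ centered at $x_0$ with $2B\Subset\Omega$, and an open interval $I\Subset(0,T)$ containing $t_0$, such that
\[
\osc_{2B\times I}\psi\leq\eps,\qquad|u(x,t)-u(x,s)|\leq\eps\quad\text{for }x\in\Omega,\ s,t\in I .
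\]
Pick $s\in I$ for which $U:=u(\cdot,s)$ belongs to $W^{1,G}_\loc(\Omega)$. Let $\tau\in C^\infty(\R)$ be nonnegative, zero near $t_0$, and equal to $2M$ outside a compact interval $I'\subset I$. Put $\Lambda=1+\sup|\tau'|$. Let $H$ be given by Lemma~\ref{stationary}, with $\sigma$ chosen so that $\sigma=\Lambda$ on $[\eps,\infty)$ and $\sigma=-\Lambda$ on $(-\infty,-\eps]$. We claim that $V^-\leq u\leq V^+$ almost everywhere in $Q:=\Omega\times I$, where
\[
V^\pm(x,t):=H(x)\pm\big(2\eps+\tau(t)\big).
\]

Let $Z^\pm=Q\cap\{\pm(u-V^\pm)>0\}$ be the sets where the claim fails. Since $|u-U|\leq\eps$, we have $\pm(U-H)>\eps+\tau$ on $Z^\pm$. Hence $\sigma(U-H)=\pm\Lambda$ on $Z^\pm$. Also $Z^\pm\subset B\times I'$ up to a null set, because $|U-H|\leq2M\chi_B$. Using~\eqref{resolvent} at almost every time, we obtain
\begin{equation}\label{slices}
\int_Q\A(DH)\cdot D\eta=\pm\Lambda\int_Q\eta\qquad\text{if $\eta\in V^G_\loc(Q)$ vanishes outside $Z^\pm$.}
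\end{equation}
Both $V^+$ and $-V^-$ have time derivative $\tau'$. We may therefore apply Lemma~\ref{chainrule} with $v_1=u$, $J_1=\A(Du)$, $f_1=0$, and with either of these functions as $v_2$, taking $J_2=0$ and $f_2=\tau'$.

{\bf Lower bound.} Take $v_2=-V^-$ and $\Phi(a,b)=\int_0^{a+b}\theta(-r)\,dr$, and let $\varphi=1$ near $\overline B\times I'$. Then $\eta_1=\eta_2=\eta:=\theta(V^--u)$, and $\Phi(u,-V^-)\,\partial_t\varphi=0$. Lemma~\ref{chainrule} gives $\int_Q\tau'\eta\leq\int_Q\A(Du)\cdot D\eta$. Together with~\eqref{slices}, this yields
\begin{align*}
\int_Q\eta\leq\int_Q(\tau'+\Lambda)\eta&\leq\int_Q\big(\A(Du)-\A(DH)\big)\cdot D\eta\\
&=-\int_Q\theta'(V^--u)\,\E(Du,DH)\leq0 .
\end{align*}
Thus $\eta=0$, that is, $u\geq V^-$ almost everywhere.

{\bf Upper bound.} Take $v_2=V^+$ and $\Phi=\Phi_\delta$, with any nonnegative $\varphi\in C^1_c(Q)$. The function $\eta_2=\theta_\delta(u-V^+)\varphi$ vanishes outside $Z^+$, so by~\eqref{slices}
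\[
-\int_Q\tau'\eta_2\leq\Lambda\int_Q\eta_2=\int_Q\A(DV^+)\cdot D\eta_2 .
\]
Lemma~\ref{chainrule} therefore gives~\eqref{kato} with $v=u$ and $w=V^+$, for every $\delta>0$. As noted in the proof of Lemma~\ref{basic}, it follows that $\min\{u,V^+\}$ is a supersolution in $Q$. It equals $u$ outside $B\times I'$, so it extends by $u$ to a supersolution in $\Omega_T$. It lies above $\psi$, because in $B\times I$
\[
H\geq\inf_{2B}U\geq\inf_{2B\times I}\psi\geq\psi-\eps .
\]
Now~\eqref{minimal} gives $u\leq V^+$ almost everywhere, and the claim is proved.

Since $\tau$ vanishes near $t_0$, we have $|u-H|\leq2\eps$ almost everywhere near $(x_0,t_0)$. Proposition~\ref{elliptic} applies to $H$, because $|\sigma|\leq\Lambda$. Hence the essential oscillation of $u$ is at most $5\eps$ in some open neighborhood of $(x_0,t_0)$. As $u$ is regularized, the same bound holds for its oscillation there. Since $\eps$ was arbitrary, $u$ is continuous at $(x_0,t_0)$.
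\end{proof}

\begin{Remark}
It is also shown in~\cite{L}, for $g_0>2n/(n+2)$, that $u$ solves~\eqref{eq} in the open set $\{u>\psi\}$. This supplement follows quickly from Theorem~\ref{continuity} and two results of~\cite{BL}, neither of which was used above. First, in a cylinder $Q=B\times(t_1,t_2)$ over a ball, continuous data on the parabolic boundary are attained by a weak solution $h\in C(\overline Q)$. Second, a continuous subsolution that lies below a continuous supersolution on the parabolic boundary does so in $Q$.

Around a point of $\{u>\psi\}$ take $Q$ with $\overline Q\subset\Omega_T$ so small that $\inf_Qu>\sup_Q\psi$, and let $h$ have the boundary values of $u$. By comparison, $\psi<\inf_Qu\leq h\leq u$ in $Q$. For $\eps>0$ the function $\min\{u,h+\eps/(t_2-t)\}$ equals $u$ near $\partial Q$, so it extends by $u$ to a supersolution above $\psi$. By~\eqref{minimal}, $u\leq h+\eps/(t_2-t)$. Letting $\eps\to0$ gives $u=h$ in $Q$.
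\end{Remark}

\end{document}
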